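\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ip}{{\mathrm{IP}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The integral stratified Novikov problem]{The L-Homology Fundamental Class of an IP-Space and the Integral Stratified Novikov Problem}
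\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl, Laures and McClure attach to a compact oriented IP-space a fundamental class in symmetric $L$-homology. They show that its rational image over the classifying space of the fundamental group is a stratified homotopy invariant when the assembly map is rationally injective. We determine exactly how the integral class can change, with no hypothesis on the fundamental group. Over any connected reference space and in every dimension, the changes under stratified homotopy equivalences are precisely the symmetrizations of the elements in the kernel of the $1$-connective quadratic assembly map. In particular, the de Rham classes and the mod $8$ $L$-classes of an IP-space are always stratified homotopy invariants. The modulus is optimal, and invariance mod $8$ fails for Witt spaces.
\end{abstract}

\maketitle

\section{Introduction}

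An IP-space, in the sense of Goresky--Siegel \cite{GS} and Pardon \cite{Par}, is a piecewise linear pseudomanifold in which every link $L$ of dimension $2l$ has $IH^{\bar m}_l(L;\Z)=0$ and every link of dimension $2l-1$ has torsion free $IH^{\bar m}_{l-1}(L;\Z)$. Under these conditions middle perversity intersection homology satisfies integral Poincar\'e duality. Banagl, Laures and McClure \cite{BLM} used this duality to construct, for every compact oriented $n$-dimensional IP-space $X$, a fundamental class
\[
[X]_\BL\in H_n(X;\BL^\bullet),
\]
where $\BL^\bullet$ is the connective symmetric $L$-spectrum of $\Z$. This class is an integral refinement of the Goresky--MacPherson $L$-class. It is not a stratified homotopy invariant, and our purpose is to find out exactly how far it is from being one.

For manifolds the question belongs to surgery theory. Let $\BL_\bullet$ be the $1$-connective quadratic $L$-spectrum of $\Z$ and let $1+T:\BL_\bullet\to\BL^\bullet$ be the symmetrization. For a connected space $Z$ with fundamental group $\pi$ there is an assembly map
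\[
\alpha:H_n(Z;\BL_\bullet)\longrightarrow L_n(\Z[\pi]).
\]
An orientation preserving homotopy equivalence $f:M'\to M$ of closed manifolds has a normal invariant $\nu\in H_n(M;\BL_\bullet)$, obtained by comparing normal bundles, and
\begin{equation}\label{e.man}
f_*[M']_\BL-[M]_\BL=(1+T)\nu,\qquad \alpha(\nu)=0
\end{equation}
by \cite[Proposition 18.3]{Ran}. One may ask conversely whether every element of $\ker\alpha$ comes from a homotopy equivalence of manifolds over $Z$. Rationally this is the familiar equivalence between the two forms of the Novikov conjecture; see \cite{Dav}. At the prime $2$ the formulae of Taylor and Williams \cite{TW} are available. At odd primes there is an obstacle, pointed out by Hambleton \cite[Section 5]{Ham}: a class in $H_n(Z;\BL_\bullet)$ need not be represented by any surgery problem between closed $n$-manifolds.

Less is known for singular spaces. Friedman and McClure \cite{FM} proved that the symmetric signature of a Witt space is a stratified homotopy invariant. From the corresponding fact for IP-spaces, it is deduced in \cite[Theorem 11.2]{BLM} that the image of $[X]_\BL$ in $H_n(B\pi_1X;\BL^\bullet)\otimes\Q$ is such an invariant, provided that assembly is rationally injective. Analytic theorems of the same kind are due to Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP1,ALMP2}. Albin and Piazza \cite{AP} map the Browder--Quinn surgery sequence to $K$-theory; their theorem concerns transverse maps and inverts $2$. Other recent work treats bundle transfer \cite{Ban} and $K$-homology orientations \cite{ABP}. To our knowledge, neither \eqref{e.man} nor an integral converse has been available for IP-spaces.

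We prove both. Let $D_n(Z)\subset H_n(Z;\BL^\bullet)$ be the set of differences
\[
(gf)_*[X']_\BL-g_*[X]_\BL,
\]
where $f:X'\to X$ is an orientation preserving stratified homotopy equivalence of compact $n$-dimensional IP-spaces and $g:X\to Z$ is continuous. Our main result (Theorem \ref{t.main}) is that
\begin{equation}\label{e.main}
D_n(Z)=(1+T)\bigl(\ker(\alpha:H_n(Z;\BL_\bullet)\to L_n(\Z[\pi]))\bigr)
\end{equation}
for every connected CW complex $Z$ and every $n$. No prime is inverted, no stabilization in $n$ is needed, and the maps $f$ need not be transverse.

Taking $Z=B\pi$ and tensoring with $\Q$ recovers the theorem of \cite{BLM}. Integrally we obtain new invariants. At the prime $2$ the class $[X]_\BL$ consists of $L$-classes in $H_{n-4i}(X;\Z_{(2)})$ and de Rham classes in $H_{n-4i-1}(X;\Z/2)$. The former modulo $8$, and the latter outright, are stratified homotopy invariants for every fundamental group (Corollary \ref{c.mod8}). For finite $\pi$ this leads to a complete list of the constraints on a difference (Corollary \ref{c.finite}). We also decide when two IP bordism classes have stratified homotopy equivalent representatives (Corollary \ref{c.bord}). The torsion condition on the links cannot be dropped: there are stratified homotopy equivalent Witt spaces whose $L$-classes differ by $4$ modulo $8$ (Proposition \ref{p.witt}). Note that $X$ varies in \eqref{e.main}. Also, we do not compute $\ker\alpha$ for general $\pi$, a problem which contains the classical Novikov conjecture.

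An IP-space has no normal bundle, so the class $\nu$ has to come from algebra. We represent the left side of \eqref{e.man} by a complex which satisfies duality locally and is acyclic globally. Such a complex has a quadratic refinement by an argument from Weiss's visible $L$-theory \cite{Wei}. The other inclusion in \eqref{e.main} is proved at the prime $2$ with manifolds, in the spirit of \cite{TW} and \cite[Section 4]{Ham}. At odd primes we use Baas--Sullivan manifolds with singularities \cite{Baa}, with the cones replaced by IP null-bordisms. We then do surgery one stratum at a time, following the idea of Browder and Quinn \cite{BQ}. The main point is that the obstructions on the singular strata vanish automatically (Lemma \ref{l.vanish}).

The paper is organized as follows. Sections \ref{s.ip} and \ref{s.cyc} review IP bordism and cycles in $L$-homology. Section \ref{s.fund} gives a cycle for $[X]_\BL$, and Section \ref{s.normal} uses it to construct $\nu$. Section \ref{s.nov} contains the main theorem and its consequences. The two realization results needed there are proved in Sections \ref{s.two} and \ref{s.odd}. Section \ref{s.witt} gives the example for Witt spaces.

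\begin{remark}
We write $\BL^s$ and $\BL^q$ for the $4$-periodic symmetric and quadratic $L$-spectra of $\Z$, so that $\BL^\bullet=\BL^s\langle0\rangle$ and $\BL_\bullet=\BL^q\langle1\rangle$. The groups $L^n(\Z[\pi])$ and $L_n(\Z[\pi])$ are the $4$-periodic groups defined by finite free complexes, and $1+T$ is an isomorphism between them after inverting $2$ \cite[I, Section 8]{ATS}. The letter $t$ denotes the class of $\CP^2$, in bordism or in $L^4(\Z)$; it acts invertibly on $L^*(\Z[\pi])$. Throughout, $Z$ is a connected CW complex with fundamental group $\pi$. All assembly maps are called $\alpha$, but $\ker\alpha$ always means the subgroup of $H_n(Z;\BL_\bullet)$ in \eqref{e.main}.
\end{remark}

\section{Review of IP bordism and the fundamental class}\label{s.ip}

We use the terminology of \cite[Section 2]{BLM}. IP-spaces and $\partial$-IP-spaces are compact and oriented, and stratifications are PL. The \emph{codimension} of a point is the codimension of its stratum.

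\begin{definition}
A continuous map $f:X'\to X$ of stratified $n$-dimensional IP-spaces is \emph{stratified} if it preserves the codimension of every point, and \emph{placid} if it never increases it. It has \emph{degree one} if it preserves the fundamental class in $IH^{\bar0}_n$, or equivalently in $H_n$. A \emph{stratified homotopy equivalence} is a stratified map of degree one with a stratified homotopy inverse, both homotopies being through stratified maps.
\end{definition}

Let $U$ be open in a stratified $\partial$-IP-space. Write $IS_*(U)$ for its integral singular intersection chains with the upper middle perversity $\bar n$, and $IH_*(U)$ for their homology. On a product of strata of codimensions $c_1$ and $c_2$, let $Q$ be $\bar n(c_1)+\bar n(c_2)$, increased by $2$ if both strata are singular. The diagonal and the cross product are $\Z/2$-equivariant chain maps
\begin{equation}\label{e.diag}
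IS^{\bar0}_*(U)\xrightarrow{\ d\ }IS^Q_*(U\times U)\xleftarrow[\simeq]{\ \times\ }IS_*(U)\otimes IS_*(U),
\end{equation}
with the trivial action on the left. The cross product is a quasi-isomorphism, also for pairs of open sets; see \cite[Section 6.2]{BLM} and \cite[Section 6.4]{Fr}. These maps define the cap product. For an $n$-dimensional $\partial$-IP-space $X$, the cap product with the fundamental class is an isomorphism
\begin{equation}\label{e.lef}
H^i(\Hom(IS_*(X),\Z))\cong IH_{n-i}(X,\partial X)
\end{equation}
by the proof of \cite[Proposition 6.6]{BLM}.

The diagram \eqref{e.diag} is natural for placid maps. Indeed, allowability of simplices in its three terms is governed by the functions $c$, $c_1+c_2-Q$ and $c-\bar n(c)$, and these are nondecreasing in the codimensions. In particular, the identity map from any stratification to the intrinsic one is placid, and it induces quasi-isomorphisms \cite[Theorem 5.5.1]{Fr}.

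\begin{thm}[{\cite{Par}; \cite[Theorems 9.3, 9.8, 10.12, 13.1]{BLM}}]\label{t.blm}
The rule $[g:X\to Z]\mapsto g_*[X]_\BL$ is a multiplicative transformation of homology theories
\[
\Sig:\Omega^\ip_*(Z)\to H_*(Z;\BL^\bullet),
\]
induced by a map of spectra, with the following properties.

{\rm(i)} For PL manifolds, $[X]_\BL$ is Ranicki's fundamental class.

{\rm(ii)} On a point, $\Sig$ is an isomorphism in all degrees except $1$, and $\Omega^\ip_1=0$. The nonzero groups are $\Z$ in degrees $4k$, detected by the signature, and $\Z/2$ in degrees $4k+1\geq5$, detected by the de Rham invariant.

{\rm(iii)} $\alpha(g_*[X]_\BL)\in L^n(\Z[\pi])$ is the symmetric signature $\sigma^*(X)$. It is represented by the intersection chains of the induced $\pi$-cover of $X$, with the symmetric structure obtained from the fundamental class through \eqref{e.diag}.
\end{thm}

We need two facts relating IP bordism to smooth bordism.

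\begin{lemma}\label{l.ahss}
Let $F$ be a CW complex and $\Omega^\SO_*(-\times F)\to k_*(-)$ a transformation of homology theories which is split surjective on a point. If $Z$ is finite, then every element of $k_*(Z)$ has an odd multiple in the image.
\end{lemma}

\begin{proof}
Localize at $2$. Then $M\SO\wedge F_+$ is a wedge of Eilenberg--MacLane spectra, so its Atiyah--Hirzebruch spectral sequence collapses. The map of spectral sequences is onto on $E^2$. Hence the second spectral sequence collapses too, and the map is onto on $E^\infty$.
\end{proof}

\begin{lemma}\label{l.smooth}
Let $K$ be a finite complex and $x\in\Omega^\ip_n(K)$.

{\rm(i)} An odd multiple of $x$ is represented by a smooth manifold.

{\rm(ii)} For some $r,j\geq0$, the class $2^rt^jx$ is represented by a smooth manifold.
\end{lemma}

\begin{proof}
The manifolds $\CP^{2k}$ and $\mathrm{SU}(3)/\SO(3)\times\CP^{2k}$ split the map $\Omega^\SO_*\to\Omega^\ip_*$, the latter having order two. So (i) follows from Lemma \ref{l.ahss}.

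For (ii), let $\Omega^\SO_*$ act on $\Z\half[t^{\pm1}]$ through the signature. By Sullivan's version of the Conner--Floyd theorem \cite[4.15]{MM}, the source of
\[
\Omega^\SO_*(K)\otimes_{\Omega^\SO_*}\Z\half[t^{\pm1}]\longrightarrow\Omega^\ip_*(K)\half[t^{-1}]
\]
is a homology theory. The map is an isomorphism on a point, hence on $K$. Now clear denominators.
\end{proof}

\section{Review of cycles in $L$-homology}\label{s.cyc}

Let $K$ be a finite simplicial complex with ordered vertices. We write $|\sigma|$ for the dimension of a simplex, $\st\sigma$ for its open star and $D(\sigma)$ for its closed dual cell. A \emph{$K$-complex} $C$ consists of bounded below chain complexes $C(\sigma)$ of free abelian groups and functorial chain maps $C(\tau)\to C(\sigma)$ for $\sigma\leq\tau$. Let
\[
\Tot C=\bigoplus_\sigma\Sigma^{|\sigma|}C(\sigma)
\]
be the total complex formed with the alternating sum of the face maps, and let $\Tot_\sigma C$ be its quotient spanned by the summands $\tau\geq\sigma$. Tensor products of $K$-complexes are formed simplex by simplex.

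We call $C$ \emph{homotopy finite} if every $C(\sigma)$ has finitely generated total homology. We call it \emph{based} if $C(\sigma)=\bigoplus_{\lambda\geq\sigma}B_\lambda$, where $B=\bigoplus_\lambda B_\lambda$ is a finite free chain complex whose differential takes $B_\lambda$ into $\bigoplus_{\mu\geq\lambda}B_\mu$. In that case $\Tot C\simeq B$. Based $K$-complexes are the finite complexes of finitely generated projective functors. Every homotopy finite $K$-complex has a based resolution, unique up to homotopy equivalence, and we pass to it without comment.

Based $K$-complexes are also the finite complexes in Ranicki's category $\mathbb A(\Z,K)$. This category has a chain duality for which $H_n\Tot(C\otimes C')$ is the group of homotopy classes of maps $C^{n-*}\to C'$ \cite[Chapters 4, 5]{Ran}. An $n$-dimensional \emph{symmetric}, respectively \emph{quadratic}, \emph{structure} on $C$ is a class in
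\[
H_n\bigl(\Tot(C\otimes C)^{h\Z/2}\bigr),\quad\text{respectively}\quad H_n\bigl(\Tot(C\otimes C)_{h\Z/2}\bigr).
\]
The norm $1+T$ takes quadratic structures to symmetric ones. A symmetric structure $\varphi$ has an underlying map $\varphi_0:C^{n-*}\to C$, and is \emph{Poincar\'e} if $\varphi_0$ is an equivalence. Explicitly, the image of $\varphi_0$ under $\Tot(C\otimes C)\to C(\sigma)\otimes\Tot_\sigma C$ must induce isomorphisms
\begin{equation}\label{e.local}
H^i(\Hom(C(\sigma),\Z))\longrightarrow H_{n-i}(\Tot_\sigma C)
\end{equation}
for all $\sigma$. Poincar\'e pairs $(C,\partial C)$ are defined in the same way, with $C/\partial C$ on the right. A quadratic structure is Poincar\'e if its symmetrization is.

\begin{thm}[{\cite[Chapters 9, 14, 16]{Ran}; see also \cite{KMM}}]\label{t.ran}
{\rm(i)} The cobordism groups of $n$-dimensional symmetric and quadratic Poincar\'e $K$-complexes are $H_n(K;\BL^s)$ and $H_n(K;\BL^q)$. The norm induces $1+T$, and tensoring with symmetric Poincar\'e complexes over $\Z$ induces the action of $L^*(\Z)$.

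{\rm(ii)} Let $g:K\to Z$ be a map and let $\widetilde C$ denote the pullback of $C$ to the induced $\pi$-cover of $K$. Then $\alpha g_*$ takes the class of a Poincar\'e $K$-complex $C$ to the class of a Poincar\'e complex over $\Z[\pi]$ with underlying complex $\Tot\widetilde C$.

{\rm(iii)} If $M$ is a closed oriented PL manifold and $s:M\to K$ is simplicial, then $s_*[M]_\BL$ is represented by the chains of the blocks $s^{-1}D(\sigma)$. The structure is obtained by applying the extended Alexander--Whitney diagonal to their fundamental chains.
\end{thm}

The next lemma is the usual splitting of a degree one map \cite[II, Section 2]{ATS}. It holds, with the same proof, for complexes over $\Z[\pi]$.

\begin{lemma}\label{l.split}
Let $(C',\varphi')$ and $(C,\varphi)$ be $n$-dimensional symmetric Poincar\'e $K$-complexes, and let $F:C'\to C$ satisfy $F_*\varphi'=\varphi$. Put $F^!=\varphi'_0F^*\varphi_0^{-1}$, and let $e:C'\to N$ be the map to the mapping cone of $F^!$. Then
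\[
(F,e):(C',\varphi')\longrightarrow(C,\varphi)\oplus(N,e_*\varphi')
\]
is an equivalence of symmetric Poincar\'e complexes.
\end{lemma}

\begin{proof}
We have $FF^!\simeq\id$, so $(F,e)$ is a chain equivalence. A symmetric structure on $C\oplus N$ consists of structures on the two summands and a homotopy class $C^{n-*}\to N$. For the image of $\varphi'$, this class is $e\varphi'_0F^*\simeq eF^!\varphi_0\simeq0$.
\end{proof}

The following is the idea behind Weiss's theorem on visible $L$-theory \cite{Wei}. We include the proof in the form that we need.

\begin{lemma}\label{l.weiss}
If $N$ is a homotopy finite $K$-complex and $\Tot N$ is acyclic, then every symmetric structure on $N$ is the norm of a unique quadratic structure.
\end{lemma}

\begin{proof}
Take $N$ to be based on $B=\bigoplus B_\lambda$. We must show that the Tate cohomology of $\Z/2$ with coefficients in $\Tot(N\otimes N)$ vanishes. As a graded group,
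\[
\Tot(N\otimes N)=\bigoplus_{\lambda,\mu}\Delta_*(\lambda\cap\mu)\otimes B_\lambda\otimes B_\mu,
\]
where $\Delta_*$ denotes simplicial chains. The augmentations define an equivariant chain map onto the subcomplex
\[
B\boxtimes B=\bigoplus_{\lambda\cap\mu\neq\emptyset}B_\lambda\otimes B_\mu\ \subset\ B\otimes B .
\]
Filtering by $|\lambda|+|\mu|$ shows that this map is a quasi-isomorphism, since a nonempty $\lambda\cap\mu$ is a simplex. The quotient of $B\otimes B$ by $B\boxtimes B$ involves only pairs with $\lambda\neq\mu$. It is therefore a finite complex of free $\Z[\Z/2]$-modules and has no Tate cohomology. Neither does $B\otimes B$, which is finite and acyclic.
\end{proof}

\section{A cycle for the $L$-theory fundamental class}\label{s.fund}

The class $[X]_\BL$ is defined in \cite{BLM} by inverting an assembly map. In this section we represent it by a cycle which is functorial for placid maps.

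Let $X$ be a stratified $n$-dimensional IP-space, triangulated so that the stratification is by subcomplexes. Let $s:X\to K$ be simplicial. Put
\[
U_\sigma=s^{-1}(\st\sigma),\qquad C_s(\sigma)=IS_*(U_\sigma).
\]
The nonempty finite intersections of the open cover $\{U_v\}$ of $X$, indexed by the vertices, are among the $U_\sigma$. So by Mayer--Vietoris the augmentations
\[
\Tot C_s\to IS_*(X),\qquad \Tot IS^{\bar0}_*(U_\bullet)\to IS^{\bar0}_*(X)
\]
are quasi-isomorphisms. Let $\varphi_s$ be the image of the fundamental class under the map on homology given by
\[
IS^{\bar0}_*(X)\xleftarrow{\simeq}\Tot IS^{\bar0}_*(U_\bullet)\xrightarrow{d}\bigl(\Tot IS^Q_*(U_\bullet\times U_\bullet)\bigr)^{h\Z/2}\xleftarrow{\simeq}\Tot(C_s\otimes C_s)^{h\Z/2}.
\]
For a $\partial$-IP-space the same construction gives a symmetric pair whose boundary is the complex of $s|_{\partial X}$.

\begin{lemma}\label{l.poinc}
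The $K$-complex $C_s$ is homotopy finite and $\varphi_s$ is Poincar\'e. For a $\partial$-IP-space one obtains a Poincar\'e pair.
\end{lemma}

The proof is at the end of the section. Write $\langle X,s\rangle\in H_n(K;\BL^s)$ for the class of $(C_s,\varphi_s)$.

\begin{prop}\label{p.cycle}
The class $\langle X,s\rangle$ is the image of $s_*[X]_\BL$ in $H_n(K;\BL^s)$.
\end{prop}

\begin{proof}
By the naturality of \eqref{e.diag}, we may use the intrinsic stratification. This is by subcomplexes in every triangulation, and it extends over every bordism \cite[Appendix A]{BLM}. Given a bordism over $K$ between two simplicial maps, extend the triangulation from its boundary and apply relative simplicial approximation \cite{Zee}. Lemma \ref{l.poinc} then shows that $\langle X,s\rangle$ is a bordism invariant. Hence there is a homomorphism
\[
\delta:\Omega^\ip_*(K)\to H_*(K;\BL^s),\qquad \delta[X,s]=\langle X,s\rangle-s_*[X]_\BL .
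\]

If $X$ is a manifold, its intersection chains are ordinary chains. By acyclic models, \eqref{e.diag} is then naturally equivalent to the extended Alexander--Whitney diagonal. The inclusions $s^{-1}D(\sigma)\subset U_\sigma$ are homotopy equivalences, so $\delta[X,s]=0$ by Theorems \ref{t.blm}(i) and \ref{t.ran}(iii).

Next, the cross product $IS_*(U_\sigma)\otimes S_*(\CP^2)\to IS_*(U_\sigma\times\CP^2)$ is a quasi-isomorphism \cite[Section 5.2]{Fr}. It is compatible with \eqref{e.diag} and with fundamental classes. So the cycle of $X\times\CP^2\to K$ is the tensor product of the cycle of $s$ with the symmetric complex of $\CP^2$. Since $\Sig$ is multiplicative, $\delta(tx)=t\,\delta(x)$.

By Lemma \ref{l.smooth}, each $\delta(x)$ is now annihilated both by an odd integer and by some $2^rt^j$. As $t$ acts invertibly on $H_*(K;\BL^s)$, we get $\delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.poinc}]
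Suppose first that $\partial X=\emptyset$, and let $X_\sigma=s^{-1}D(\sigma)$. We apply simplicial transversality (\cite[Section 5]{Coh}, \cite[Chapter II]{BRS}) to $X$ and its subcomplexes at once. It shows that $X_\sigma$ is empty or a stratified $\partial$-pseudomanifold of dimension $n-|\sigma|$, with boundary $\bigcup_{\tau>\sigma}X_\tau$, whose interior has a stratum preserving product neighborhood in $X$. Thus $X_\sigma$ is a $\partial$-IP-space, and its points have the same codimension in $X_\sigma$ as in $X$. Orient it using the orientations of $X$ and $\sigma$. The sum $\xi_\sigma$ of its top simplices is a $\bar0$-intersection chain. With the usual signs, $\sum_\sigma\xi_\sigma$ is a cycle in $\Tot IS^{\bar0}_*(U_\bullet)$, and it maps to the fundamental cycle $\sum_v\xi_v$ of $X$.

Let $\dot U_\sigma=\bigcup_{\tau>\sigma}U_\tau$. We claim that $X_\sigma\subset U_\sigma$ and $\partial X_\sigma\subset\dot U_\sigma$ are stratified deformation retracts. In barycentric coordinates $(b_u)$, the cell $D(\sigma)$ is given by $b_v=\max_ub_u$ for all $v\in\sigma$. Put $\mu=\min_{v\in\sigma}b_v$. Moving each $b_u$ linearly to $\min(b_u,\mu)$ and normalizing deforms $\st\sigma$ onto $D(\sigma)$. If some coordinate outside $\sigma$ is positive, we can then scale the coordinates outside $\sigma$ until the largest of them equals those in $\sigma$. Both deformations preserve open simplices. They lift to $X$: multiply the coordinate of a vertex $w$ of $X$ by the factor by which $b_{s(w)}$ is multiplied. The lifts preserve open simplices, hence strata, and the claim follows. In particular $C_s$ is homotopy finite.

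By Mayer--Vietoris for $\dot U_\sigma$, projection to the summand $\sigma$ is a quasi-isomorphism
\[
\Tot_\sigma C_s\longrightarrow\Sigma^{|\sigma|}IS_*(U_\sigma,\dot U_\sigma).
\]
The same projection maps $\Tot IS^{\bar0}_*(U_\bullet)$ to $\Sigma^{|\sigma|}IS^{\bar0}_*(U_\sigma,\dot U_\sigma)$, and maps $\Tot IS^Q_*(U_\bullet\times U_\bullet)$ to $\Sigma^{|\sigma|}IS^Q_*(U_\sigma\times U_\sigma,U_\sigma\times\dot U_\sigma)$. These projections commute with $d$ and with the cross product. Therefore \eqref{e.local} is, up to sign, the cap product with $\xi_\sigma$ on the pair $(U_\sigma,\dot U_\sigma)$. By the claim, this is the isomorphism \eqref{e.lef} for $X_\sigma$.

If $X$ has a boundary, then $\partial X_\sigma$ has the additional face $X_\sigma\cap\partial X$. The deformations preserve $\partial X$, and the faces are collared. So $\Tot_\sigma$ of the relative complex is again equivalent to $\Sigma^{|\sigma|}IS_*(X_\sigma,\partial X_\sigma)$, and the duality map is again \eqref{e.lef} for $X_\sigma$.
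\end{proof}

\section{The normal invariant of a stratified homotopy equivalence}\label{s.normal}

We now prove the analogue of \eqref{e.man}. It holds for a class of maps which contains the stratified homotopy equivalences, since these lift to stratified homotopy equivalences of covering spaces.

\begin{thm}\label{t.normal}
Let $f:X'\to X$ be a placid map of degree one between $n$-dimensional IP-spaces. Let $g:X\to Z$ be a map, and let $\widetilde X$ and $\widetilde X'$ be the $\pi$-covers induced by $g$ and $gf$. Suppose that $f$ induces an isomorphism $IH_*(\widetilde X')\to IH_*(\widetilde X)$. Then there is a class $\nu\in H_n(X;\BL_\bullet)$ with
\[
f_*[X']_\BL-[X]_\BL=(1+T)\nu\qquad\text{and}\qquad\alpha(g_*\nu)=0 .
\]
\end{thm}

\begin{proof}
Let $K$ be a triangulation of $X$ compatible with the stratification. Triangulate $X'$ compatibly, and so finely that $f$ has a simplicial approximation $s:X'\to K$. This means that $f(\st w)\subset\st s(w)$ for every vertex $w$. Since $s^{-1}(\st v)$ is the union of the $\st w$ with $s(w)=v$, we have
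\[
f\bigl(s^{-1}(\st\sigma)\bigr)\subset\st\sigma\qquad\text{for all }\sigma .
\]
Thus $f$ itself induces a map of $K$-complexes $F:C_s\to C_\id$. We have $F_*\varphi_s=\varphi_\id$, because \eqref{e.diag} is natural and $f$ has degree one. Now $s$ is homotopic to $f$. By Proposition \ref{p.cycle} and Lemma \ref{l.split}, the class $f_*[X']_\BL-[X]_\BL$ is therefore represented in $H_n(X;\BL^s)$ by a Poincar\'e structure on the homotopy fiber $N$ of $F$.

By Mayer--Vietoris, $\Tot\widetilde C_s\to\Tot\widetilde C_\id$ is equivalent to $IS_*(\widetilde X')\to IS_*(\widetilde X)$. So $\Tot\widetilde N$ is acyclic. Taking $N$ based, this is a finite free $\Z[\pi]$-complex, hence contractible. Then $\Tot N=\Z\otimes_{\Z[\pi]}\Tot\widetilde N$ is contractible as well. Lemma \ref{l.weiss} gives a quadratic Poincar\'e structure on $N$. Its class $\nu\in H_n(X;\BL^q)$ satisfies both equations in the periodic theories, the second by Theorem \ref{t.ran}(ii).

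We still have to pass to the connective spectra. Since $\dim X=n$, the map $H_n(X;\mathbb E\langle0\rangle)\to H_n(X;\mathbb E)$ is an isomorphism for every spectrum $\mathbb E$. So $\nu$ lies in $H_n(X;\BL^q\langle0\rangle)$, and the first equation holds in $H_n(X;\BL^\bullet)$. Let $\nu_0$ be the image of $\nu$ in $H_n(X;L_0(\Z))=H_n(X;\Z)$. The image of $[X]_\BL$ in $H_n(X;L^0(\Z))$ is the ordinary fundamental class, because a transformation from a connective homology theory to ordinary homology is determined by its effect on $\pi_0$. As $1+T$ is multiplication by $8$ on $\pi_0$, we find $8\nu_0=f_*[X']-[X]=0$. The group $H_n(X;\Z)$ is free, so $\nu_0=0$ and $\nu$ lifts to $H_n(X;\BL_\bullet)$.
\end{proof}

\section{The integral stratified Novikov problem}\label{s.nov}

Recall that $D_n(Z)$ consists of the classes $(gf)_*[X']_\BL-g_*[X]_\BL$, where $f:X'\to X$ is a stratified homotopy equivalence of $n$-dimensional IP-spaces and $g:X\to Z$ is a map. Disjoint union and reversal of orientation show that it is a subgroup of $H_n(Z;\BL^\bullet)$.

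\begin{thm}\label{t.main}
For every connected CW complex $Z$ and every $n\geq0$,
\[
D_n(Z)=(1+T)\bigl(\ker(\alpha:H_n(Z;\BL_\bullet)\to L_n(\Z[\pi_1Z]))\bigr).
\]
\end{thm}

The proof uses the following two results, which are established in Sections \ref{s.two} and \ref{s.odd}.

\begin{prop}\label{p.two}
If $Z$ is finite, $n\geq5$ and $\nu\in\ker\alpha$, then an odd multiple of $(1+T)\nu$ lies in $D_n(Z)$.
\end{prop}

\begin{prop}\label{p.odd}
If $Z$ is finite, $n\geq5$ and $\nu\in\ker\alpha$, then $2^r(1+T)\nu$ lies in $D_n(Z)$ for some $r\geq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t.main}]
Theorem \ref{t.normal} gives $D_n(Z)\subset(1+T)\ker\alpha$. Conversely, let $\nu\in\ker\alpha$. The source and the target of $\alpha$ commute with directed unions, so $\nu$ comes from the kernel for a finite connected subcomplex. We may thus assume that $Z$ is finite. For $n\geq5$ the two propositions apply, and $(1+T)\nu\in D_n(Z)$ because $D_n(Z)$ is a subgroup.

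Let $n\leq4$. Since $L_1(\Z)=L^2(\Z)=L^3(\Z)=0$, the map $1+T$ factors through $\BL^s\langle4\rangle$. The group $H_n(Z;\BL^s\langle4\rangle)$ vanishes for $n<4$. For $n=4$ it is $L^4(\Z)$, on which assembly is injective. As $\alpha((1+T)\nu)=(1+T)\alpha(\nu)=0$, we get $(1+T)\nu=0$.
\end{proof}

\begin{cor}\label{c.bord}
Two classes $x,x'\in\Omega^\ip_n(Z)$ have representatives $g:X\to Z$ and $gf:X'\to Z$, with $f$ a stratified homotopy equivalence, if and only if $\Sig(x'-x)\in(1+T)\ker\alpha$.
\end{cor}

Before proving this we recall the splittings of Taylor and Williams \cite{TW}:
\begin{align*}
\BL^\bullet_{(2)}&\simeq\bigvee_{i\geq0}\bigl(\Sigma^{4i}H\Z_{(2)}\vee\Sigma^{4i+1}H\Z/2\bigr),\\
\BL_{\bullet(2)}&\simeq\bigvee_{i\geq1}\bigl(\Sigma^{4i}H\Z_{(2)}\vee\Sigma^{4i-2}H\Z/2\bigr).
\end{align*}
Under them, $1+T$ is multiplication by $8$ between corresponding $\Z_{(2)}$-summands, and its other components are zero. A class $x\in H_n(Z;\BL^\bullet)$ thus has components
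\[
\ell_i(x)\in H_{n-4i}(Z;\Z_{(2)}),\qquad r_i(x)\in H_{n-4i-1}(Z;\Z/2).
\]
For $x=[X]_\BL$ we call them the \emph{$L$-classes} $\ell_i(X)$ and the \emph{de Rham classes} $r_i(X)$. Rationally the $\ell_i(X)$ are the Goresky--MacPherson classes \cite[Lemma 11.1]{BLM}. For manifolds they are dual to the Morgan--Sullivan classes \cite{MS}.

\begin{proof}[Proof of Corollary \ref{c.bord}]
The condition is necessary by Theorem \ref{t.main}. By Theorem \ref{t.blm}(ii), the cofiber of $\Sig$ is $\Sigma H\Z/2$. The summand $\Sigma H\Z/2$ of $\BL^\bullet_{(2)}$ maps to it by an equivalence, so $\Sig$ is injective on every space. If the condition holds, Theorem \ref{t.main} therefore gives $x'-x=[X_1']-[X_1]$ for a stratified homotopy equivalence $X_1'\to X_1$ over $Z$. Take its disjoint union with the identity map of a representative of $x-[X_1]$.
\end{proof}

\begin{cor}\label{c.mod8}
Let $f:X'\to X$ be a stratified homotopy equivalence of $n$-dimensional IP-spaces, or more generally a placid map of degree one which induces an isomorphism on $IH_*$. Then for all $i$,
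\[
f_*\ell_i(X')-\ell_i(X)\in8H_{n-4i}(X;\Z_{(2)})\qquad\text{and}\qquad f_*r_i(X')=r_i(X).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{t.normal} with $Z$ a point.
\end{proof}

\begin{cor}\label{c.finite}
Suppose that $\pi_1Z$ is finite. A class $x\in H_n(Z;\BL^\bullet)$ lies in $D_n(Z)$ if and only if

{\rm(a)} its images in $L^n(\Z)$ and in $H_n(Z;\Z)$ vanish, and

{\rm(b)} every $\ell_i(x)$ is divisible by $8$ and every $r_i(x)$ vanishes.
\end{cor}

\begin{proof}
The conditions hold on $(1+T)\ker\alpha$. We check the converse at $2$ and away from $2$. By (a), the class $x$ lies in reduced homology.

At $2$, the conditions give $x=(1+T)\nu$, where $\nu$ has components only in the groups $\widetilde H_{n-4i}(Z;\Z_{(2)})$ with $i\geq1$. Assembly factors through $B\pi$. For finite $\pi$, it vanishes on the summands $H_j(B\pi;\Z_{(2)})$ with $j>0$, by Hambleton, Milgram, Taylor and Williams \cite{HMTW}. So $\alpha(\nu)=0$.

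Away from $2$, the map $1+T$ identifies $\BL_\bullet$ with the fiber of $\BL^\bullet\to H\Z$. So (a) gives $x=(1+T)\nu$ with $\nu$ reduced. The image of $\nu$ in the homology of $B\pi$ is torsion, and $L_n(\Z[\pi])$ has no odd torsion \cite[Chapter 13A]{Wal}. Again $\alpha(\nu)=0$.
\end{proof}

Taking $Z$ to be a simply connected sphere shows that the modulus $8$ in Corollary \ref{c.mod8} is optimal. Taking $Z=BG$ gives the following.

\begin{cor}
Let $G$ be a discrete group and $\Lambda$ a subring of $\Q$. The class $g_*[X]_\BL\in H_n(BG;\BL^\bullet)\otimes\Lambda$ is a stratified homotopy invariant of $n$-dimensional IP-spaces $g:X\to BG$ if and only if $((1+T)\ker\alpha)\otimes\Lambda=0$. \qed
\end{cor}

For $\Lambda=\Q$ the condition says that $\alpha$ is injective on $\bigoplus_{i\geq1}H_{n-4i}(BG;\Q)$. This follows from the hypothesis of \cite[Theorem 11.2]{BLM}.

\section{Proof of Proposition \ref{p.two}}\label{s.two}

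In this section and the next, $Z$ is finite. Normal maps have degree one and are maps between compact oriented PL manifolds. A normal map is \emph{over $Z$} if its target is equipped with a map to $Z$. In a \emph{bordism} of normal maps over $Z$, both source and target may change. If a $q$-dimensional normal map over $Z$ is a homotopy equivalence on the boundary, its \emph{obstruction} is the sum of the images in $L_q(\Z[\pi])$ of the surgery obstructions of its components. The next lemma is standard; compare \cite[Chapter 9]{Wal}.

\begin{lemma}\label{l.surg}
Let $f:M'\to M$ be a normal map over $Z$ of dimension $q\geq5$ which is a homotopy equivalence on the boundary. If its obstruction vanishes, then it is bordant over $Z$, relative to the boundary, to a homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume $M\neq\emptyset$. As $\pi$ is finitely presented, finitely many $0$- and $1$-surgeries over $Z$ in the interior of $M$ make $M$ connected and $\pi_1M\to\pi$ bijective. The space $G/PL$ is simply connected, so the classifying map $M\to G/PL$ of $f$ extends over their trace. By transversality, $f$ extends to a normal map to the trace which is a product over $\partial M\times[0,1]$. The obstruction is unchanged. At the new end it is Wall's surgery obstruction, so surgery on the source completes the proof.
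\end{proof}

Let $f:M'\to M$ be a normal map of closed manifolds, classified by $u:M\to G/PL$. Through $G/PL\to G/TOP\simeq\Omega^\infty\BL_\bullet$, we regard $u$ as a class in $H^0(M;\BL_\bullet)$. By \cite[Proposition 18.3]{Ran}, the class $u\cap[M]_\BL$ assembles to the surgery obstruction of $f$, and
\begin{equation}\label{e.ni}
(1+T)(u\cap[M]_\BL)=f_*[M']_\BL-[M]_\BL .
\end{equation}
The rule $(M,g,u)\mapsto g_*(u\cap[M]_\BL)$ is a transformation of homology theories
\[
\Omega^\SO_*(Z\times G/PL)\longrightarrow H_*(Z;\BL_\bullet),
\]
which on a point is the simply connected surgery obstruction.

We claim that it is split surjective on a point. In positive degrees $q\neq4$ this holds because the surgery obstruction $\pi_q(G/PL)\to L_q(\Z)$ is an isomorphism \cite{MM}. In degree $4$ it suffices to hit a generator of $L_4(\Z)=\Z$. The manifold $M'=\CP^2\#8\overline{\CP}{}^2$ has a characteristic class $(3,1,\dots,1)\in H^2(M';\Z)$ of square $1$. This class defines a map $f:M'\to\CP^2$ of degree one. The stable bundle $TM'-f^*T\CP^2$ has $w_2=0$, so it is pulled back along the degree one map $M'\to S^4$, which factors through $f$ up to homotopy. Thus $f$ is a normal map. Its obstruction is $(-7-1)/8=-1$, which proves the claim.

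Now let $\nu\in\ker\alpha$. By Lemma \ref{l.ahss}, an odd multiple $a\nu$ is represented by a closed normal map over $Z$. Its obstruction is $\alpha(a\nu)=0$. By Lemma \ref{l.surg} it is bordant to a homotopy equivalence of manifolds, and \eqref{e.ni} shows that $a(1+T)\nu\in D_n(Z)$. \qed

\section{Proof of Proposition \ref{p.odd}}\label{s.odd}

\subsection{Manifolds with singularities and their fillings}

Choose closed smooth oriented manifolds $P_i$ of dimension $4i+4$, for $i\geq1$, such that
\[
\Omega^\SO_*\half=\Z\half[t,P_1,P_2,\dots].
\]
After adding multiples of powers of $t$, we may assume that $\sign P_i=0$. For a finite set $I$ of positive integers put $d_I=\sum_{i\in I}(4i+5)$.

A closed \emph{$\cP$-manifold} $Y$ of dimension $m$ over $Z$ is a manifold with singularities of types $P_1,P_2,\dots$ in the sense of Baas \cite{Baa}. It consists of compact oriented manifolds with faces $Y_I$, of dimension $m-d_I$, with
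\[
\partial Y_I=\bigcup_{i\notin I}\partial_iY_I,\qquad\partial_iY_I=Y_{I\cup i}\times P_i .
\]
The identifications agree on $\partial_iY_I\cap\partial_jY_I=Y_{I\cup\{i,j\}}\times P_i\times P_j$. There are also maps $Y_I\to Z$, which on $\partial_iY_I$ are given by projecting to $Y_{I\cup i}$. A $\cP$-manifold with boundary has one more face in each $Y_I$, and these faces form a closed $\cP$-manifold. We use Baas's orientation conventions.

Bordism of smooth $\cP$-manifolds is a homology theory $\Omega^\cP_*$. Since the $P_i$ form a regular sequence after inverting $2$, the exact sequences of \cite{Baa} give $\Omega^\cP_*\half=\Z\half[t]$. We triangulate smooth $\cP$-manifolds by descending induction on $I$, extending the product triangulations of the faces. From then on we work in the PL category.

By Theorem \ref{t.blm}(ii), there is a stratified $\partial$-IP-space $E_i$ with $\partial E_i=P_i$, in which a collar of $P_i$ has no singular points. Put $E_I=\prod_{i\in I}E_i$. We define the \emph{fillings} of $Y$ by
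\[
\widehat Y_I=\bigcup_{J\supset I}Y_J\times E_{J-I},\qquad\widehat Y=\widehat Y_\emptyset .
\]
Here $\partial_jY_J\times E_{J-I}$ is glued to the face $Y_{J\cup j}\times\partial E_j\times E_{J-I}$ of the block indexed by $J\cup j$.

Let $E_j^+$ be $E_j$ with an open external collar. If $Y$ is closed, then $\widehat Y_I$ is covered by open sets of the form $\operatorname{int}Y_J\times\prod_{j\in J-I}E_j^+$. Products of IP-spaces are IP-spaces \cite[Remark 4.5]{BLM}, so $\widehat Y_I$ is an IP-space of dimension $m-d_I$ over $Z$. We stratify it so that the codimension of a point is the sum of the codimensions of its $E$-coordinates. Filling commutes with taking boundaries and with multiplication by closed manifolds. So the IP bordism class of $\widehat Y_I$ depends only on the $\cP$-bordism class of $Y$.

\begin{lemma}\label{l.fill}
The map $\Omega^\cP_*(Z)\half\to\Omega^\ip_*(Z)\half$ which takes $Y$ to $\widehat Y$ is an isomorphism.
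\end{lemma}

\begin{proof}
It is a transformation of homology theories. On a point it is the identity of $\Z\half[t]$.
\end{proof}

\begin{lemma}\label{l.vanish}
Let $Y$ be a closed smooth $\cP$-manifold over $Z$ and let $I\neq\emptyset$. Then $\sigma^*(\widehat Y_I)=0$ in $L^*(\Z[\pi])\half$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l.smooth}(ii) and \ref{l.fill}, some $2^rt^j[Y]\in\Omega^\cP_*(Z)$ is represented by a closed smooth manifold. The $I$-th filling of such a manifold is empty. Hence $2^rt^j[\widehat Y_I]=0$ in $\Omega^\ip_*(Z)$, and so $2^rt^j\sigma^*(\widehat Y_I)=0$. But $t$ acts invertibly on $L^*(\Z[\pi])$.
\end{proof}

\subsection{Surgery on $\cP$-manifolds}

A \emph{map} $f:M'\to M$ of $\cP$-manifolds is a family of maps $f_I:M'_I\to M_I$ which restrict to $f_{I\cup i}\times\id_{P_i}$ on the $i$-th faces. Homotopies are defined in the same way. A \emph{$\cP$-normal map} is such a family of normal maps, with bundle data which are also products on the faces. A map induces stratified maps $\widehat f_I=\bigcup f_J\times\id$ of the fillings.

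\begin{lemma}\label{l.inverse}
Let $\mathcal J$ be a family of index sets which is closed under enlargement. Suppose that $f_J$ is a homotopy equivalence for all $J\in\mathcal J$. Then $(f_J)_{J\in\mathcal J}$ has a homotopy inverse such that the inverse and both homotopies are compatible with the faces. In particular, if all terms of a closed $\cP$-normal map $f$ are homotopy equivalences, then $\widehat f$ is a stratified homotopy equivalence.
\end{lemma}

\begin{proof}
We construct maps $h_J:M_J\to M'_J$ and homotopies $f_Jh_J\simeq\id$ by descending induction. The data for larger sets prescribe both on $\partial M_J$. They extend over $M_J$, because $f_J$ is a homotopy equivalence and $(M_J,\partial M_J)$ is a CW pair. The same argument applied to $h$ gives a family $k$ with $hk\simeq\id$. Then $hf\simeq hfhk\simeq hk\simeq\id$, compatibly with the faces. On the fillings, all these maps and homotopies preserve the $E$-coordinates, hence codimension.
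\end{proof}

\begin{lemma}\label{l.extend}
Let $f$ be a closed $\cP$-normal map over $Z$. Every bordism of $f_I$ over $Z$, relative to the boundary, extends to a bordism of $f$. Apart from the addition of collars, it changes only the terms $f_J$ with $J\subset I$.
\end{lemma}

\begin{proof}
Attach external collars to all faces of source and target. Thus $M_J$ is replaced by
\[
M_J^+=\bigcup_{J'\supset J}M_{J'}\times A_{J'-J},\qquad A_S=\prod_{i\in S}(P_i\times[0,1]),
\]
and $f$ is extended by products. Let $v:V'\to V$ be the given bordism, viewed as having boundary the union of its two ends. For each $J\subset I$, attach $V\times A_{I-J}$ to $M_J^+\times[0,1]$ along $M_I\times A_{I-J}\times\{1\}$. For the other $J$ take $M_J^+\times[0,1]$. Do the same in the source, and use $v\times\id$ on the attached pieces.

If $i\in I-J$, the attached piece contributes $V\times A_{I-J-i}\times P_i$ to the $i$-th face. If $i\notin I$, it is disjoint from that face. So the $i$-th face of the $J$-th bordism is always the product of $P_i$ with the $(J\cup i)$-th bordism, as required.
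\end{proof}

\begin{lemma}\label{l.kernel}
Let $f:M'\to M$ be a closed $\cP$-normal map over $Z$ such that $f_J$ is a homotopy equivalence for all $J\supsetneq I$. Then $f_I$ is a homotopy equivalence on the boundary, and its obstruction $\theta$ satisfies
\[
(1+T)\theta=\sigma^*(\widehat M'_I)-\sigma^*(\widehat M_I).
\]
\end{lemma}

\begin{proof}
Write $\widehat M_I=M_I\cup_{\partial M_I}R$, where $R$ is the union of the blocks with $J\supsetneq I$. Similarly write $\widehat M'_I=M'_I\cup R'$. By Lemma \ref{l.inverse}, the map $\partial M'_I\to\partial M_I$ is a homotopy equivalence, and $R'\to R$ has a stratified homotopy inverse.

All chains in this proof are taken on the induced $\pi$-covers. Let $(C,\varphi)$ be the symmetric complex of $\widehat M_I$ from Theorem \ref{t.blm}(iii). Let $\iota:S_*(M_I)\to C$ be the inclusion, and let
\[
c:C\to\bar C=C/IS_*(R)\simeq S_*(M_I,\partial M_I)
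\]
be the projection. The equivalence is excision, which applies because $\partial M_I$ is bicollared in the regular part. By the naturality of \eqref{e.diag}, the structure $c_*\varphi$ is the symmetric construction on the fundamental class of $(M_I,\partial M_I)$. For the same reason $c\varphi_0\simeq\lambda\iota^*$, where $\lambda$ is the Lefschetz duality equivalence of $M_I$. We use primes for the corresponding objects of the source.

Let $F:C'\to C$ and $\bar F:\bar C'\to\bar C$ be induced by $f$. Let $F^!$ be as in Lemma \ref{l.split}, and put $\bar F^!=\lambda'f_I^*\lambda^{-1}$, a homotopy section of $\bar F$. Then
\[
c'F^!\varphi_0\simeq c'\varphi'_0F^*\simeq\lambda'\iota'^*F^*=\lambda'f_I^*\iota^*\simeq\bar F^!c\,\varphi_0 .
\]
So $c'F^!\simeq\bar F^!c$. Let $e:C'\to N$ and $\bar e:\bar C'\to\bar N$ be the maps to the cones of $F^!$ and $\bar F^!$. We obtain $\gamma:N\to\bar N$ with $\gamma e\simeq\bar ec'$. The maps $e$ and $\bar e$ identify the homotopy fibers of $F$ and $\bar F$ with $N$ and $\bar N$. On these fibers $c'$ is an equivalence, because $IS_*(R')\to IS_*(R)$ is one. Hence
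\[
\gamma:(N,e_*\varphi')\xrightarrow{\ \simeq\ }(\bar N,\bar e_*c'_*\varphi').
\]
By Lemma \ref{l.split}, the left side represents $\sigma^*(\widehat M'_I)-\sigma^*(\widehat M_I)$. The right side is Ranicki's symmetric kernel of $f_I$. It is the symmetrization of the quadratic kernel, which represents $\theta$ \cite[II, Sections 2, 6, 7]{ATS}.
\end{proof}

\subsection{End of the proof}

Let $\nu\in\ker\alpha$ and put $m=n-4$. Until the last paragraph, equations between homology classes or symmetric signatures are understood with $2$ inverted.

Away from $2$, the map $1+T$ identifies $\BL_\bullet$ with $\BL^s\langle4\rangle$, and multiplication by $t$ identifies $\Sigma^4\BL^\bullet$ with the same spectrum. Hence
\[
(1+T)\nu=ty\qquad\text{for some }y\in H_m(Z;\BL^\bullet)\half .
\]
From $t\,\alpha(y)=(1+T)\alpha(\nu)=0$ we get $\alpha(y)=0$. We may multiply $\nu$ by a power of $2$. By Lemma \ref{l.fill} and Theorem \ref{t.blm}(ii), we may then assume that $y=\Sig[\widehat Y]$ for a closed smooth $\cP$-manifold $Y$ of dimension $m$. Now $\sigma^*(\widehat Y_I)=0$ for every $I$. For $I=\emptyset$ this is the equation $\alpha(y)=0$, and otherwise it is Lemma \ref{l.vanish}.

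Orient the $K3$ surface so that its signature is $16$. It is almost parallelizable, so the collapse $\kappa:K3\to S^4$ is a normal map. Consider the $\cP$-normal map
\[
f=\id_Y\times\kappa:\ M'=Y\times K3\longrightarrow M=Y\times S^4
\]
over $Z$. Since $\Sig$ is multiplicative, it has the following two properties, with $r=4$:
\begin{gather}
\sigma^*(\widehat M'_I)=\sigma^*(\widehat M_I)\quad\text{for all }I,\label{e.p1}\\
\Sig[\widehat M']-\Sig[\widehat M]=2^r(1+T)\nu\quad\text{for some }r.\label{e.p2}
\end{gather}
Both are preserved if we change $f$ by a bordism, or replace it by the disjoint union of two copies of itself. We shall use these operations to make every $f_I$ a homotopy equivalence.

The terms with $d_I>m$ are empty. We treat the finitely many other sets $I$ in order of decreasing $d_I$. By Lemma \ref{l.extend}, a change at $I$ does not disturb the empty terms or the terms already treated.

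Suppose first that $d_I=m$. Then $Y_I=\widehat Y_I$ is a finite set of signed points, and the signs add up to zero because $\sigma^*(\widehat Y_I)=0$. As $Z$ is connected, $Y_I$ bounds a $1$-manifold over $Z$. Its product with $\kappa$ is a bordism from $f_I$ to the empty map, and we apply Lemma \ref{l.extend}. Thus no $4$-dimensional surgery is needed.

Suppose next that $d_I<m$, so that $f_I$ has dimension at least $5$. All $f_J$ with $J\supsetneq I$ are already homotopy equivalences. By Lemma \ref{l.kernel} and \eqref{e.p1}, the obstruction of $f_I$ has vanishing symmetrization after inverting $2$. It is therefore annihilated by a power of $2$. After doubling $f$ sufficiently often, it is zero. Lemmas \ref{l.surg} and \ref{l.extend} then make $f_I$ a homotopy equivalence.

At the end, $\widehat f:\widehat M'\to\widehat M$ is a stratified homotopy equivalence of $n$-dimensional IP-spaces over $Z$, by Lemma \ref{l.inverse}. After doubling it sufficiently often, \eqref{e.p2} holds in the integral group $H_n(Z;\BL^\bullet)$. This proves Proposition \ref{p.odd}. \qed

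\section{An example for Witt spaces}\label{s.witt}

Let $X$ be a closed oriented $11$-dimensional Witt space \cite{Sie}, and let $g:X\to S^3$ be a map. The signature $\sign(X,g)$ of a transverse inverse image of a point is a Witt bordism invariant. It is the value of the Goresky--MacPherson class $g_*L(X)$ on the generator of $H^3(S^3;\Z)$. For IP-spaces, its residue modulo $8$ is a stratified homotopy invariant by Corollary \ref{c.mod8}.

\begin{prop}\label{p.witt}
There are a stratified homotopy equivalence $f:X'\to X$ of closed oriented $11$-dimensional Witt spaces and a map $g:X\to S^3$ such that
\[
\sign(X,g)=0\qquad\text{and}\qquad\sign(X',gf)\equiv4\pmod8 .
\]
\end{prop}

\begin{proof}
Let $W=\mathrm{SU}(3)/\SO(3)$, a simply connected rational homology $5$-sphere with de Rham invariant one. Let $a:T^2\to S^2$ be the normal map with Arf invariant one. Since $L_7(\Z)=0$, there is a normal bordism
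\[
b:B'\to B=S^2\times W\times[0,1]
\]
from $a\times\id_W$ to a homotopy equivalence $h:N\to S^2\times W$.

We claim that $\sign B'\equiv4\pmod8$. Two copies of $a$ bound a $3$-dimensional normal map $a'$, which is thus a normal map of $\Z/2$-manifolds. By the product formula of Morgan and Sullivan \cite[Section 6]{MS}, the obstruction of $a'\times\id_W$ in $\Z/2$ is the Arf invariant of $a$ times the de Rham invariant of $W$. So it is nonzero. This obstruction is computed by attaching two copies of $b$ and dividing the difference of the signatures by $8$. All pieces other than $B'$ have no rational homology in degree $4$. By additivity of the signature, $2\sign(B')/8$ is an odd integer, as claimed.

Since $L_5(\Z)=0$, there is a normal bordism $v:V'\to S^3\times S^2\times[0,1]$ from a homotopy equivalence $h_1:N_1\to S^3\times S^2$ to $\id_{S^3}\times a$. Glue $v\times\id_W$ to $\id_{S^3}\times b$. The result is a normal map to $M=S^3\times S^2\times W\times[0,2]$ which restricts to $h_1\times\id_W$ and $\id_{S^3}\times h$ on the boundary. Since $L_{11}(\Z)=0$, surgery relative to the boundary turns it into a homotopy equivalence $M'\to M$. With $c$ denoting the closed cone, put
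\begin{align*}
X'&=(N_1\times cW)\cup M'\cup(S^3\times cN),\\
X&=(S^3\times S^2\times cW)\cup M\cup(S^3\times c(S^2\times W)).
\end{align*}
All links are manifolds of odd dimension, so these are Witt spaces. Extend $M'\to M$ by $h_1\times\id$ and $\id\times ch$ to obtain $f$. Homotopy inverses of $h_1$ and $h$, with their homotopies, extend over the cones. They also extend over $M$ and $M'$ as in Lemma \ref{l.inverse}. So $f$ is a stratified homotopy equivalence.

We have $X=S^3\times Y$ with $Y=(S^2\times cW)\cup B\cup c(S^2\times W)$. Let $g$ be the projection. The trace of the last surgeries, together with $V'\times cW$, gives a Witt bordism over $S^3$ from $X'$ to $S^3\times Y'$, where
\[
Y'=(T^2\times cW)\cup B'\cup cN .
\]
The pieces of $Y$ and $Y'$ which involve cones have no rational intersection homology in degree $4$. By additivity of the signature of Witt spaces \cite{Sie}, we get $\sign Y=\sign B=0$ and $\sign Y'=\sign B'$.
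\end{proof}

\end{document}
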